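# Short proofs of the Brendle–Fuchino theorems on coloring ordinals by reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Brendle and Fuchino's *Coloring ordinals by reals*. The first says that homogeneous products of small posets force the Injectivity Principle. We prove it for arbitrary definable equivalence relations, by one use of transitivity. The second is the consistency of $\mathfrak c=\mathfrak b^*=\aleph_2$ with $\mathfrak{do}=\aleph_1$ and $\neg\mathrm C^s(\aleph_2)$. We obtain this by one explicit ccc forcing over any model of CH, with no preparatory forcing. We also show that the principle (A), which Brendle and Fuchino force, already follows from CH.

## 1. Introduction

### Definitions

Write $(X)^n$ for the set of injective $n$-tuples from $X$, and $(X)^{<\omega}$ for the union of these sets. Unless qualified, *definable* means definable over $(H(\aleph_1),\in)$ from a real. A regular cardinal $\kappa$ is *${<}\lambda$-inaccessible* if $\nu^{<\lambda}<\kappa$ for all $\nu<\kappa$.

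The **Injectivity Principle** $\mathrm{IP}(\kappa,\mu)$ says that for every $f:\kappa\to\mathcal P(\omega)$ and every definable $g:(\mathcal P(\omega))^{<\omega}\to\mathcal P(\omega)$, one of the following holds.

- **(i0)** There is a stationary $T\subseteq\kappa$ such that $|g[(f[T])^n]|<\mu$ for all $n$.
- **(i1)** There are $n\ge1$ and stationary $T_0,\dots,T_{n-1}\subseteq\kappa$ such that $g(\bar x)\ne g(\bar y)$ whenever $\bar x,\bar y\in\prod_{i<n}f[T_i]$ are injective and differ in every coordinate.

The principle $\mathrm C^s(\kappa)$ says that for every matrix $\langle a_{\alpha,m}:\alpha<\kappa,\ m<\omega\rangle$ of subsets of $\omega$ and every $W\subseteq\omega^{<\omega}$, one of the following holds.

- **(c0)** There is a stationary $S\subseteq\kappa$ such that $\bigcap_{i<|t|}a_{\alpha_i,t(i)}\neq\emptyset$ for all $t\in W$ and $\bar\alpha\in(S)^{|t|}$.
- **(c1)** There are $t\in W$ and stationary $S_i\subseteq\kappa$ $(i<|t|)$ such that this intersection is empty for all injective $\bar\alpha\in\prod_i S_i$.

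The cardinal $\mathfrak b^*$ is the least $\nu$ such that every $\le^*$-unbounded subset of $\omega^\omega$ has an unbounded subset of size at most $\nu$.

The cardinal $\mathfrak{do}$ is the supremum of the cofinalities of well-orders obtained by restricting a definable relation to an arbitrary set of reals. A $<^*$-increasing $\omega_1$-sequence shows that $\mathfrak{do}\ge\aleph_1$. So $\mathfrak{do}=\aleph_1$ if there is no definable relation $\lhd$ with reals $x_\xi$ satisfying

$$x_\xi\lhd x_\eta\iff\xi<\eta\qquad\text{for all distinct }\xi,\eta<\omega_2.\tag{$*$}$$

### Known results

Juhász, Soukup and Szentmiklóssy [JSS] proved $\mathrm C^s$ and related principles in Cohen models. Fuchino [F] introduced IP and extended their method to side-by-side products. The general theorem is due to Brendle and Fuchino [BF], whose arXiv numbering we follow.

**Theorem 1** ([BF, Theorem 4.3]). *Let $\lambda$ be regular and uncountable with $2^{<\lambda}=\lambda$, let $\mu\in\{\lambda,\lambda^+\}$, and let $\kappa$ be ${<}\lambda$-inaccessible. Let $\mathbb P$ be the $I$-support product of $\delta$ copies of a poset $\mathbb Q$ of size at most $\lambda$, where $I\subseteq[\delta]^{<\lambda}$ is an ideal invariant under all permutations of $\delta$. If $\mathbb P$ is proper and $\mu$-cc, then it forces $\mathrm{IP}(\kappa,\mu)$.*

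For example, over CH, Cohen forcing forces $\mathrm{IP}(\aleph_2,\aleph_1)$, and countable support products of Sacks or Prikry–Silver forcing force $\mathrm{IP}(\aleph_2,\aleph_2)$.

The second theorem refines a construction of Brendle and LaBerge [BL], which adds a large unbounded family whose smaller subfamilies are all bounded.

**Theorem 2** ([BF, Theorem 6.4 and Section 7]). *It is consistent that $\mathfrak c=\mathfrak b^*=\aleph_2$, $\mathfrak{do}=\aleph_1$, and $\mathrm C^s(\aleph_2)$ fails.*

I know of no later simplification of either proof.

### What is new

**Theorem 1.** The proof in [BF] first makes $f$ injective and then finds a value of $g$ outside an intermediate model. It transfers this property to other tuples, constructs names with controlled supports for the values of $g$, and applies a lemma on intersections of generic extensions.

We keep the standard preparation by isomorphic names and omit all of those steps. In their place we use the fact that two tuples equivalent to a third are equivalent to each other. The values of $g$ play no role, so we obtain a stronger theorem about equivalence relations (Theorem 4). The idea of comparing two generic objects with a third comes from Harrington's proof of Silver's theorem; see [Ka, §5.c].

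**Theorem 2.** The proof in [BF] first forces a combinatorial principle (A), by adding a relation on $\omega_2$ together with $\aleph_2$ automorphisms of it. This takes all of their Section 7. It then forces again and refutes $\mathrm C^s(\aleph_2)$ by a coding with quadruples of finite sequences.

We replace the generic relation by the relation $\alpha\notin e$ between ordinals and countable sets, which already has enough automorphisms. We replace the coding by adding one column of zeros and ones to a condition. The construction works over any model of CH and can make $\mathfrak b^*$ arbitrarily large (Theorem 6).

**The principle (A).** Section 5 is not needed for Theorems 1 and 2. It shows that CH implies (A), which answers Problem 6 of [BF] negatively. It also recovers [BF, Theorem 6.4] in its literal form, for every witness to (A).

No result of [BF] is used in the proofs.

## 2. Isomorphic names

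We use the following textbook facts [J]:

- Fodor's lemma, the $\Delta$-system lemma for finite sets, and Solovay's theorem on splitting stationary sets.
- Automorphisms of a poset preserve the forcing relation.
- For regular uncountable $\kappa$, a $\kappa$-cc forcing keeps $\kappa$ regular, and every new club in $\kappa$ contains an old one.
- In a proper extension, every countable set of ordinals is covered by an old countable set. In a ccc extension, every infinite set of ordinals is covered by an old set of the same size.

A *countable name* for a real is a countable set $\dot x\subseteq\omega\times\mathbb P$. It denotes $\{k:(k,s)\in\dot x\text{ for some }s\in G\}$. We identify functions with their graphs.

In a ccc forcing, every name for a real is equivalent to a countable name. In a proper forcing, this is true below a dense set of conditions. Indeed, choose for each $k$ a maximal antichain deciding whether $k$ belongs to the real, and cover the countably many members that lie in $G$ by an old countable set.

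The next lemma is the usual stationary form of the Erdős–Rado $\Delta$-system lemma.

**Lemma 3.** *Let $\lambda$ be regular and uncountable, let $\kappa$ be ${<}\lambda$-inaccessible, and let $S_0\subseteq\{\alpha<\kappa:\operatorname{cf}\alpha\ge\lambda\}$ be stationary. Let $K_\alpha$ $(\alpha\in S_0)$ be sets of ordinals of size less than $\lambda$. There are a stationary $S\subseteq S_0$ and a set $R$ such that, for distinct $\alpha,\beta\in S$, we have $K_\alpha\cap K_\beta=R$, and there is an order isomorphism $h_{\alpha\beta}:K_\alpha\to K_\beta$ fixing $R$ pointwise.*

*Proof.* Put $U_\alpha=\bigcup_{\beta\in S_0\cap\alpha}K_\beta$. For $\alpha\in S_0$, the set $K_\alpha\cap U_\alpha$ is contained in some $U_\gamma$ with $\gamma<\alpha$. By Fodor's lemma, $\gamma$ is constant on a stationary set. Since $|U_\gamma|^{<\lambda}<\kappa$, the set $K_\alpha\cap U_\alpha$ is a constant $R$ on a smaller stationary set. For $\beta<\alpha$ in that set,
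$$R\subseteq K_\alpha\cap K_\beta\subseteq K_\alpha\cap U_\alpha=R.$$
Finally, fix the order type of $K_\alpha$ and the positions of $R$ in it. There are at most $2^{<\lambda}<\kappa$ choices. ∎

We apply the lemma as in Kunen's isomorphism-of-names argument [Ku]. Suppose that $z_\alpha$ is an object, such as a tuple of conditions and names, that mentions only coordinates in $K_\alpha$. Its *shape* is the result of relabelling $K_\alpha$ by its order type. If there are fewer than $\kappa$ shapes, we may assume that all $z_\alpha$ with $\alpha\in S$ have the same shape.

For a permutation $\sigma$ of $S$, let $\sigma^*$ be the permutation of coordinates that equals $h_{\alpha,\sigma(\alpha)}$ on each $K_\alpha$ and is the identity elsewhere. Here $h_{\alpha\alpha}$ is the identity. Then

$$\sigma^*\text{ fixes }R\text{ pointwise, and }\sigma^*(z_\alpha)=z_{\sigma(\alpha)}\text{ for all }\alpha\in S.\tag{$\dagger$}$$

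## 3. The Injectivity Principle

Write $f(\bar\alpha)$ for $(f(\alpha_0),\dots,f(\alpha_{n-1}))$.

**Theorem 4.** *Under the hypotheses of Theorem 1, the following holds in every $\mathbb P$-generic extension $V[G]$. Let $f:\kappa\to\mathcal P(\omega)$. Let $\sim$ be an equivalence relation on finite tuples of reals, definable in $V[G]$ from a real and elements of $V$. Then one of the following holds.*

- **(0)** *There is a stationary $T\subseteq\kappa$ such that, for every $n$, the tuples $f(\bar\alpha)$ with $\bar\alpha\in(T)^n$ lie in fewer than $\mu$ classes.*
- **(1)** *There are $n\ge1$ and disjoint stationary $T_0,\dots,T_{n-1}\subseteq\kappa$ such that $f(\bar\alpha)\not\sim f(\bar\beta)$ whenever $\bar\alpha,\bar\beta\in\prod_iT_i$ differ in every coordinate.*

To deduce Theorem 1, give $g$ the value $\emptyset$ on non-injective tuples and let $\bar x\sim\bar y$ mean $g(\bar x)=g(\bar y)$. Then (0) implies (i0), and (1) implies (i1).

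*Proof.* Conditions of $\mathbb P$ are functions into $\mathbb Q\setminus\{1\}$ with domain in $I$. We have $\lambda^{<\lambda}=\lambda<\kappa$, so $\mu\le\kappa$, and both $\mu$ and $\kappa$ remain regular.

If $\delta<\lambda$, there are at most $\lambda$ countable names. Then $f$ is constant on a stationary set, and (0) holds. So assume $\delta\ge\lambda$.

**Preparation.** Let $p$ force that $\dot f:\kappa\to\mathcal P(\omega)$, and that a given formula, with a real parameter $\dot a$ and parameters from $V$, defines an equivalence relation $\sim$. It suffices to find an extension of $p$ forcing (0) or (1). We may therefore assume that $\dot a$ is a countable name.

For $\alpha<\kappa$, choose $p_\alpha\le p$ and a countable name $\dot x_\alpha$ with $p_\alpha\Vdash\dot f(\alpha)=\dot x_\alpha$. Let $K_\alpha$ be the set of coordinates mentioned in $z_\alpha=(p_\alpha,\dot x_\alpha,\dot a)$. Then $|K_\alpha|<\lambda$, and there are at most $\lambda^{<\lambda}=\lambda$ shapes. Take $S$ and $R$ satisfying $(\dagger)$. All coordinates of $p$ and $\dot a$ lie in $R$.

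For $\bar\alpha\in(S)^n$, put $K_{\bar\alpha}=\bigcup_iK_{\alpha_i}$ and $\dot x_{\bar\alpha}=(\dot x_{\alpha_0},\dots,\dot x_{\alpha_{n-1}})$. Call two tuples *disjoint* if their ranges are disjoint.

For each $n\ge1$, fix $\bar\gamma\in(S)^n$. An *$n$-template* is a condition $q$ that extends every $p_{\gamma_i}$ and has domain contained in $K_{\bar\gamma}$. For $\bar\alpha\in(S)^n$, let $q[\bar\alpha]$ be the copy of $q$ under $\bigcup_ih_{\gamma_i\alpha_i}$. Thus
$$q[\bar\alpha]\restriction R=q\restriction R\le p,\qquad q[\bar\alpha]\Vdash\dot f(\bar\alpha)=\dot x_{\bar\alpha}.$$

We need three routine properties of products, versions of which also appear in [BF].

**(a) Symmetry.** *Let $s,t$ be $n$-templates with $s\restriction R=t\restriction R$. If $s[\bar\alpha]\cup t[\bar\beta]$ decides $\dot x_{\bar\alpha}\sim\dot x_{\bar\beta}$ for one pair of disjoint tuples, then the same decision is made for every such pair.*

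A permutation $\sigma$ of $S$ takes any such pair to any other. Apply $\sigma^*$.

**(b) Restriction.** *If $r\Vdash\dot x_{\bar\alpha}\sim\dot x_{\bar\beta}$, then $r\restriction K$ forces the same, where $K=K_{\bar\alpha}\cup K_{\bar\beta}$.*

Let $u\le r\restriction K$. Since $\delta\ge\lambda$, some permutation fixes $K$ pointwise and moves $\operatorname{dom}r\setminus K$ off $\operatorname{dom}u$. The image of $r$ is compatible with $u$ and still forces the statement.

**(c) Many copies.** *If $q$ is an $n$-template and $q\restriction R\in G$, then in $V[G]$ there are disjoint stationary $T_0,\dots,T_{n-1}\subseteq S$ with $q[\bar\alpha]\in G$ for all $\bar\alpha\in\prod_iT_i$.*

In $V$, split $S$ into stationary sets $S_0,\dots,S_{n-1}$. For $\alpha\in S_i$, let $q_\alpha$ be the copy of $q\restriction(K_{\gamma_i}\setminus R)$ on $K_\alpha\setminus R$. Put $T_i=\{\alpha\in S_i:q_\alpha\in G\}$. Given a condition $r$ and a club $C\in V$, choose $\alpha\in S_i\cap C$ with $K_\alpha\setminus R$ disjoint from $\operatorname{dom}r$. Then $r\cup q_\alpha$ forces $\alpha\in T_i\cap C$. By the $\kappa$-cc, $T_i$ is stationary. Finally, for $\bar\alpha\in\prod_iT_i$, the condition $q[\bar\alpha]$ is the union of $q\restriction R$ and the $q_{\alpha_i}$, so it lies in $G$.

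**The dichotomy.** Call a template $q$ *separating* if
$$q[\bar\alpha]\cup q[\bar\beta]\Vdash\dot x_{\bar\alpha}\not\sim\dot x_{\bar\beta}$$
for all disjoint $\bar\alpha,\bar\beta$. If some $q$ is separating, then $q\restriction R$ forces (1), by (c). So assume that no template is separating.

Call a template $s$ *constant* if, for every generic $G$, all tuples $x_{\bar\alpha}$ with $s[\bar\alpha]\in G$ are equivalent. We claim that every $n$-template $q$ extends to a constant $n$-template.

Since $q$ is not separating, there are disjoint $\bar\alpha,\bar\beta$ and an extension of $q[\bar\alpha]\cup q[\bar\beta]$ forcing $\dot x_{\bar\alpha}\sim\dot x_{\bar\beta}$. By (b), we may take this extension to be $s[\bar\alpha]\cup t[\bar\beta]$, for templates $s,t\le q$ with $s\restriction R=t\restriction R$. Now suppose $s[\bar\xi],s[\bar\eta]\in G$. Then $t\restriction R\in G$, so (c) gives a tuple $\bar\zeta$, disjoint from both $\bar\xi$ and $\bar\eta$, with $t[\bar\zeta]\in G$. By (a),
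$$x_{\bar\xi}\sim x_{\bar\zeta}\quad\text{and}\quad x_{\bar\eta}\sim x_{\bar\zeta}.$$
Hence $x_{\bar\xi}\sim x_{\bar\eta}$. So $s$ is constant, and the claim is proved.

For each $n\ge1$, choose a maximal antichain $\mathcal A_n$ of $n$-templates consisting of constant ones. It is also an antichain of $\mathbb P$, so $|\mathcal A_n|<\mu$.

Let $p^*\le p$ be the common value of $p_\alpha\restriction R$ for $\alpha\in S$, and suppose $p^*\in G$. By (c) with $n=1$, the set $T=\{\alpha\in S:p_\alpha\in G\}$ is stationary. Let $\bar\alpha\in(T)^n$. The set $\{s[\bar\alpha]:s\in\mathcal A_n\}$ is predense below $\bigcup_ip_{\alpha_i}\in G$, as one sees by restricting conditions to $K_{\bar\alpha}$. Thus $s[\bar\alpha]\in G$ for some $s\in\mathcal A_n$, and this $s$ determines the class of $f(\bar\alpha)$. At most $|\mathcal A_n|<\mu$ classes occur, so $p^*$ forces (0). ∎

## 4. Large $\mathfrak b^*$ with $\mathfrak{do}=\aleph_1$

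Let $X=\langle X_\alpha:\alpha\in D\rangle$ be a family of subsets of a set $E$. We treat $D$ and $E$ as disjoint sets of labels. The poset $\mathbb H(X)$ below is a finite-matrix form of the Hechler-type forcing [H] used in [BL] and [BF].

A condition is a nonempty matrix $p:F_p\times n_p\to\omega$, with a finite set of rows $F_p\subseteq D\cup E$ and $n_p<\omega$ columns. Put $q\le p$ if $q\supseteq p$ and
$$q(e,k)\le q(\alpha,k)\quad\text{whenever }\alpha\in F_p\cap D,\ \ e\in F_p\cap X_\alpha,\ \ n_p\le k<n_q.$$

One can always add rows, or a column of zeros. If two conditions have the same number of columns and agree on their common rows, their union extends both. So $\mathbb H(X)$ is ccc, by the $\Delta$-system lemma. The generic rows $c_e$ $(e\in E)$ and $d_\alpha$ $(\alpha\in D)$ belong to $\omega^\omega$, and
$$e\in X_\alpha\ \Longrightarrow\ c_e\le^*d_\alpha.$$

**Lemma 5.** *Let $\theta\ge\aleph_2$. Suppose that*

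- *(i) every subset of $E$ of size less than $\theta$ is contained in some $X_\alpha$;*
- *(ii) $E$ is not covered by countably many of the $X_\alpha$.*

*Then $\mathbb H(X)$ forces $\mathfrak b^*\ge\theta$ and $\neg\mathrm C^s(\aleph_2)$.*

*Proof.* **The bound on $\mathfrak b^*$.** By (i) and the ccc, every subfamily of $\{c_e:e\in E\}$ of size less than $\theta$ is bounded. It remains to show that the whole family is unbounded.

Suppose $p$ forces that a countable name $\dot x$ bounds it. Let $N$ be the countable set of rows mentioned in $\dot x$. By (i), $N\cap E$ is contained in some $X_\beta$. By (ii), choose $e\in E$ outside $X_\beta$ and outside every $X_\alpha$ with $\alpha\in N\cap D$. Then
$$U=\{e\}\cup\{\alpha\in D:e\in X_\alpha\}$$
is disjoint from $N$.

Take $q\le p$ with $e\in F_q$ that forces $c_e(k)\le\dot x(k)$ for all $k\ge n_q$. Put $k=n_q$. Take $((k,l),s)\in\dot x$ and $r\le q,s$ with $n_r>k$. Form $r'$ by adding $l+1$ to the entries of $r$ in column $k$ whose rows lie in $U$.

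This changes no entry of $q$ or $s$. It also preserves every required inequality, since the only raised $E$-row is $e$, and all rows that must dominate it are raised too. Hence $r'\le q,s$. But $r'$ forces $c_e(k)>l=\dot x(k)$, a contradiction.

**The failure of $\mathrm C^s(\aleph_2)$.** We exhibit a Luzin-type almost disjoint family, an obstruction identified in [JSS]. Recursively for $\nu<\omega_2$, choose $\alpha_\nu$ with $\{e_\xi:\xi<\nu\}\subseteq X_{\alpha_\nu}$, and then $e_\nu\in E\setminus X_{\alpha_\nu}$. The pairs of rows $B_\nu=\{\alpha_\nu,e_\nu\}$ are pairwise disjoint. In the extension, put
$$u_\nu=\{k:c_{e_\nu}(k)=1\text{ and }d_{\alpha_\nu}(k)=0\},\qquad a_{\nu,m}=u_\nu\setminus m,$$
and let $W=\{(m,m):m<\omega\}$. If $\xi<\nu$, then $c_{e_\xi}\le^*d_{\alpha_\nu}$, so $u_\xi\cap u_\nu$ is finite. Thus (c0) fails.

To refute (c1), fix $m$ and let $p$ force that $\dot S_0,\dot S_1\subseteq\omega_2$ are uncountable. For $i<\omega_1$, choose $p_i\le p$ and ordinals $\xi_i,\nu_i$, with no ordinal repeated, such that
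$$p_i\Vdash\xi_i\in\dot S_0\wedge\nu_i\in\dot S_1,\qquad B_{\xi_i}\cup B_{\nu_i}\subseteq F_{p_i},\qquad n_{p_i}\ge m.$$
Thin out so that the $p_i$ have the same number $n$ of columns, their sets of rows form a $\Delta$-system, and they agree on the root. Since the root is finite, there are $i\ne j$ such that $B_{\xi_i}$ and $B_{\nu_j}$ miss it. Write $\xi=\xi_i$ and $\nu=\nu_j$.

Add one column to $p_i\cup p_j$, with

- $1$ in rows $e_\xi,e_\nu$, and $0$ in the other $E$-rows;
- $0$ in rows $\alpha_\xi,\alpha_\nu$, and $1$ in the other $D$-rows.

Among the rows of $p_i$, a new $E$-entry exceeds a new $D$-entry only for the pair $(e_\xi,\alpha_\xi)$, and $e_\xi\notin X_{\alpha_\xi}$. So the new matrix extends $p_i$, and likewise $p_j$. It forces $\xi\in\dot S_0$, $\nu\in\dot S_1$ and $n\in a_{\xi,m}\cap a_{\nu,m}$. Thus (c1) fails. ∎

Theorem 2 is the case $\theta=\aleph_2$ of the next result.

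**Theorem 6.** *Assume CH, and let $\theta=\theta^{\aleph_0}\ge\aleph_2$. Put*
$$D=\theta,\qquad E=[\theta]^{\le\aleph_0},\qquad X_\alpha=\{e\in E:\alpha\notin e\}.$$
*Then $\mathbb H(X)$ forces $\mathfrak c=\mathfrak b^*=\theta$, $\mathfrak{do}=\aleph_1$ and $\neg\mathrm C^s(\aleph_2)$.*

*Proof.* Fewer than $\theta$ countable sets cannot cover $\theta$, so (i) holds. A countable set $e\subseteq\theta$ belongs to no $X_\alpha$ with $\alpha\in e$, so (ii) holds. There are only $\theta$ countable names. Lemma 5 therefore gives $\theta\le\mathfrak b^*\le\mathfrak c\le\theta$ and $\neg\mathrm C^s(\aleph_2)$.

Every permutation of $\theta$ acts on $D$ and $E$ and preserves the relation $\alpha\notin e$. So it induces an automorphism of $\mathbb H(X)$.

Suppose $p$ forces $(*)$ for countable names $\dot x_\xi$ and a relation defined from a countable name $\dot a$. Let $K_\xi$ be the countable set of ordinals that occur in $z_\xi=(p,\dot a,\dot x_\xi)$, either as $D$-rows or as elements of $E$-rows. By CH there are at most $\aleph_1$ shapes, so $(\dagger)$ applies with $\lambda=\aleph_1$ and $\kappa=\aleph_2$.

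Take $\xi<\eta$ in $S$, and let $\sigma$ transpose them. Then $\sigma^*$ fixes $p$ and $\dot a$, and exchanges $\dot x_\xi$ with $\dot x_\eta$. Since $p$ forces $\dot x_\xi\lhd\dot x_\eta$, it also forces $\dot x_\eta\lhd\dot x_\xi$. This contradicts $(*)$. ∎

## 5. The principle (A)

Written in terms of the sections of the relation in [BF], the principle **(A)** asserts that there are sets $X_\alpha\subseteq\omega_2$ $(\alpha<\omega_2)$ and a family $\mathcal F$ with the following properties.

- **(A1)** $\alpha\subseteq X_\alpha$ for all $\alpha$.
- **(A2)** Any countably many $X_\alpha$ leave $\aleph_2$ points uncovered.
- **(A3)** Each member of $\mathcal F$ is a pair $(\phi,\psi)$ of involutions of $\omega_2$ satisfying $\beta\in X_\alpha\iff\psi(\beta)\in X_{\phi(\alpha)}$.
- **(A4)** Let $S_0\subseteq\{\zeta<\omega_2:\operatorname{cf}\zeta=\omega_1\}$ be stationary, and let $A_\zeta,B_\zeta\in[\omega_2]^{\aleph_0}$ for $\zeta\in S_0$. Then there is a stationary $S\subseteq S_0$ with the following property. For any $2n$ distinct points $\zeta_i,\eta_i\in S$ $(i<n)$, there is $(\phi,\psi)\in\mathcal F$ such that, for all $i$, $\phi$ maps $A_{\zeta_i}$ onto $A_{\eta_i}$ and $\psi$ maps $B_{\zeta_i}$ onto $B_{\eta_i}$, both preserving order.

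Problem 6 of [BF] asks whether $\neg$(A) is consistent with CH.

**Proposition 7.** *CH implies (A).*

*Proof.* Well-order $[\omega_2]^{\le\aleph_0}$ in type $\omega_2$. For $\beta<\omega_2$, let $e_\beta$ be the first countable subset of $\beta+1$ not chosen earlier. There is one, since $\{\beta\}$ is available. Every countable set is eventually chosen, since an omitted set would have $\aleph_2$ predecessors.

Put $X_\alpha=\{\beta:\alpha\notin e_\beta\}$. Then (A1) holds because $e_\beta\subseteq\beta+1$, and (A2) holds because every countable set has $\aleph_2$ countable supersets. For each involution $\phi$ of $\omega_2$, define $\psi$ by $e_{\psi(\beta)}=\phi[e_\beta]$. The family $\mathcal F$ of these pairs satisfies (A3).

For (A4), let $K_\zeta=A_\zeta\cup\bigcup_{\beta\in B_\zeta}e_\beta$. Let $z_\zeta$ consist of two lists: the elements of $A_\zeta$ in increasing order, and the sets $e_\beta$ $(\beta\in B_\zeta)$ in increasing order of $\beta$. There are at most $\aleph_1$ shapes, so take $S\subseteq S_0$ satisfying $(\dagger)$. Given the $\zeta_i,\eta_i$, let $\sigma$ be the product of the transpositions $(\zeta_i\ \eta_i)$. Then $\phi=\sigma^*$ is an involution taking each $z_{\zeta_i}$ to $z_{\eta_i}$. The corresponding pair $(\phi,\psi)$ is as required. ∎

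The literal statement of [BF, Theorem 6.4] concerns the following poset $\mathbb Q^\dagger_X$. A condition consists of a finite partial function $c:\omega_2\times\omega\to\omega$ and, for finitely many $\alpha<\omega_2$, a stem $s_\alpha\in\omega^{<\omega}$ and a finite set $F_\alpha\subseteq\omega_2$ with $F_\alpha\times\operatorname{dom}s_\alpha\subseteq\operatorname{dom}c$. An extension enlarges these data. Each new entry $s_\alpha(k)$ must be at least $c(\beta,k)$ for every $\beta$ in the old set $F_\alpha\cap X_\alpha$.

**Proposition 8** ([BF, Theorem 6.4]). *Assume CH, and let $X,\mathcal F$ be any witness to (A). Then $\mathbb Q_X^\dagger$ forces $\mathfrak c=\mathfrak b^*=\aleph_2$, $\mathfrak{do}=\aleph_1$ and $\neg\mathrm C^s(\aleph_2)$.*

*Proof.* Consider the conditions in which, for some $F$ and $n\ge1$, we have $\operatorname{dom}c=F\times n$, every stem has length $n$, and every $F_\alpha$ equals $F$. They are dense: pad $c$ with zeros and the stems with large values. Apart from the trivial condition, they form a copy of $\mathbb H(X)$, where $D$ and $E$ are copies of $\omega_2$. By (A1) and (A2), Lemma 5 applies with $\theta=\aleph_2$. Counting names gives $\mathfrak c\le\aleph_2$.

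Suppose $p$ forces $(*)$, with $\dot a$ and $\dot x_\zeta$ as in Theorem 6. Let $A_\zeta$ and $B_\zeta$ be countably infinite sets containing, respectively, the $D$-rows and $E$-rows of $z_\zeta=(p,\dot a,\dot x_\zeta)$. Relabel both sets by their order types. By CH, the relabelled $z_\zeta$ is constant on a stationary set of points of cofinality $\omega_1$.

Apply (A4) to this set, and choose $\zeta_0<\zeta_1<\eta_1<\eta_0$ in the resulting $S$. The pair $(\phi,\psi)$ given by (A4), acting on $D$ and $E$ respectively, induces an automorphism taking $z_{\zeta_i}$ to $z_{\eta_i}$ for $i=0,1$. Hence $p$ forces $\dot x_{\eta_0}\lhd\dot x_{\eta_1}$, contradicting $(*)$. ∎
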